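\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
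\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{Kernels and Multipliers on Degenerate $2$-Step Stratified Groups:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\section*{Abstract}
Let $G$ be a $2$-step stratified group on which all the skew-symmetric forms defined by the bracket are degenerate. Let $\Lc$ be a homogeneous sub-Laplacian and $\Tc$ a finite family in the derived algebra. Under additional hypotheses on $G$ or $\Tc$, M.\ Calzi proved that $m$ has a continuous representative vanishing at $\infty$ when the convolution kernel of $m(\Lc,-i\Tc)$ is integrable, and a Schwartz representative when the kernel is Schwartz. We give one short proof of these results. It uses none of the additional hypotheses, so both conclusions hold for all such $G$, $\Lc$ and $\Tc$.
\end{small}

\section{Introduction}

The Fourier transform on $\R^n$ maps $L^1$ into $C_0$ and preserves the Schwartz class. Both facts can be read as statements about the operators $m(-i\partial_1,\dots,-i\partial_n)$: information on the convolution kernel yields information on the multiplier $m$. In this form they make sense for any finite family of commuting self-adjoint left-invariant differential operators on a nilpotent Lie group $G$. Writing $\Kc(m)$ for the kernel attached to a bounded multiplier $m$, one is led to the following two properties of the family:
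\begin{itemize}
\item[$(RL)$] whenever $\Kc(m)\in L^1(G)$, the multiplier $m$ agrees almost everywhere with a function in $C_0$;
\item[$(S)$] whenever $\Kc(m)\in \Sc(G)$, the multiplier $m$ agrees almost everywhere with a Schwartz function.
\end{itemize}

The implication opposite to $(S)$ is well understood. It is due to A.\ Hulanicki~\cite{Hul} for a positive Rockland operator, and to A.\ Martini~\cite{Mar} for weighted subcoercive systems. Property $(S)$ itself is more delicate. For many nilpotent Gelfand pairs it was obtained by F.\ Astengo, B.\ Di Blasio and F.\ Ricci~\cite{ADR1,ADR2}, by V.\ Fischer and F.\ Ricci~\cite{FR}, and by V.\ Fischer, F.\ Ricci and O.\ Yakimova~\cite{FRY}. A.\ Martini, F.\ Ricci and L.\ Tolomeo~\cite{MRT} proved both properties for a single homogeneous sub-Laplacian on a stratified group. Families for which $(S)$ fails can be found in~\cite{Cal2}.

The work closest to ours is that of M.\ Calzi~\cite{Cal1}. It concerns the families $(\Lc,-i\Tc)$ on a $2$-step stratified group with Lie algebra $\gf_1\oplus\gf_2$, where $\Lc$ is a sub-Laplacian and $\Tc$ is a finite family in $\gf_2$. The group is assumed \emph{not} to be an $MW^+$ group, which means that the form $B_\omega=\omega([\,\cdot\,,\,\cdot\,])$ on $\gf_1$ is degenerate for every $\omega\in\gf_2^*$. The main results of~\cite{Cal1} establish:
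\begin{itemize}
\item property $(RL)$ when $\Tc$ is a basis of $\gf_2$, provided that the orthogonal projector onto the radical of $B_\omega$ extends continuously from generic $\omega$ to all $\omega\neq0$ (Theorem 10.2), or that $G$ is free on an odd number of generators (Theorem 10.4);
\item property $(RL)$ when $\Tc$ is a proper part of a basis of $\gf_2$ (Theorem 10.5);
\item property $(S)$ when the rank of $B_\omega$ is the same for all $\omega\neq 0$ (Theorem 11.2);
\item the stability of either property under direct products, endowed with the sum of the sub-Laplacians (Theorem 11.3).
\end{itemize}

Here we prove that \emph{if $G$ is not an $MW^+$ group, then every family $(\Lc,-i\Tc)$ has both properties $(RL)$ and $(S)$} (Theorems~\ref{thm:RL} and~\ref{thm:S}). This contains the five results above. We do not know of an earlier proof of the unconditional statement.

The starting point is the same as in~\cite[Lemma 10.1]{Cal1}: at a fixed central frequency $\omega$, the multiplier can be read off from the action of the kernel on a Gaussian ground state. Ground states serve a similar purpose in~\cite{MRT}. The resulting formula involves the radical of $B_\omega$ and the absolute value of its matrix. Both behave badly where the rank drops, and this is the origin of the additional hypotheses in~\cite{Cal1}. Two observations allow us to ignore the rank altogether.

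The first is that being the kernel of a multiplier at the frequency $\omega$ is a closed condition on the pair formed by $\omega$ and the kernel (Lemma~\ref{lem:closed}). This comes from the compactness of the unit sphere and from strong resolvent convergence, and it gives $(RL)$ at once.

The second concerns the technique of D.\ Geller~\cite{Gel}, used in~\cite{ADR1,ADR2} and~\cite[Lemma 11.1]{Cal1}, which expands a multiplier at $\omega=0$ by repeatedly subtracting a known kernel and dividing by $\omega$. The same division works along \emph{every line through every point} of $\gf_2^*$, with uniform bounds (Proposition~\ref{prop:taylor}). Such expansions control the finite differences of the multiplier, and hence its derivatives, as in the classical converse of Taylor's theorem. The ground state formula is therefore never differentiated in $\omega$.

As a result, we need neither the Plancherel formula of $G$, nor analytic perturbation theory, nor topological tensor products, nor disintegration of measures, nor the composite function theorems of~\cite{BM,BS}, all of which enter the proofs in~\cite{Cal1}. No result of~\cite{Cal1} is assumed. Besides basic facts on self-adjoint operators, we quote only Hulanicki's theorem for the single operator $\Lc$ and Stein's extension theorem, both of which are also used in~\cite{Cal1}.

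Section~\ref{sec:def} fixes the notation and states the quoted results. Section~\ref{sec:fibre} deals with a single frequency. Properties $(RL)$ and $(S)$ are proved in Sections~\ref{sec:RL} and~\ref{sec:S}.

\section{Definitions and Notation}\label{sec:def}

Let $\gf=\gf_1\oplus\gf_2$ be a non-zero finite-dimensional real Lie algebra with $[\gf_1,\gf_1]=\gf_2$ and $[\gf,\gf_2]=0$. The group $G$ is $\gf_1\times\gf_2$, with Lebesgue measure and the product
\[
(x,t)(y,s)=\bigl(x+y,\,t+s+\tfrac12[x,y]\bigr).
\]
We fix a scalar product on $\gf_1$ with an orthonormal basis $X_1,\dots,X_n$, and we put $\Lc\coloneqq-\sum_j X_j^2$, the elements of $\gf$ acting as left-invariant vector fields. We also fix a family $\Tc=(T_1,\dots,T_\ell)$ in $\gf_2$, which may be empty or linearly dependent. All other finite-dimensional spaces carry arbitrary Euclidean norms.

The operators $\Lc,-iT_1,\dots,-iT_\ell$ are essentially self-adjoint on $C_c^\infty(G)$ and their closures commute~\cite{NS,Mar}. Let $\mu$ be their joint spectral measure on $\R^{1+\ell}$. For a bounded Borel function $m$ on $\R^{1+\ell}$, the kernel $\Kc(m)$ is the distribution such that $m(\Lc,-i\Tc)\phi=\phi*\Kc(m)$ for $\phi\in C^\infty_c(G)$. Two multipliers have the same kernel if and only if they agree $\mu$-almost everywhere. The kernel of $b(\Lc)$, for $b$ defined on $\R$, is written $\Kc_\Lc(b)$. When $\mu$ is not mentioned, `almost everywhere' refers from now on to Lebesgue measure.

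\begin{definition}
For $\omega\in\gf_2^*$, let $J_\omega$ be the skew-symmetric endomorphism of $\gf_1$ given by $\langle J_\omega x,y\rangle=\omega([x,y])$, and let $\abs{J_\omega}\coloneqq(-J_\omega^2)^{1/2}$. Put
\[
N(\omega)\coloneqq\tfrac12\tr\abs{J_\omega},\qquad
\gamma_\omega(x)\coloneqq e^{-\frac14\langle\abs{J_\omega}x,x\rangle},\qquad
\Sigma\coloneqq\{(\lambda,\omega)\in\R\times\gf_2^*\colon\lambda\ge N(\omega)\}.
\]
Finally, put $\omega(\Tc)\coloneqq(\omega(T_1),\dots,\omega(T_\ell))$ and $\Pi(\lambda,\omega)\coloneqq(\lambda,\omega(\Tc))$.
\end{definition}

The matrix $\abs{J_\omega}$ depends continuously on $\omega$. The linear mapping $\omega\mapsto J_\omega$ is injective and $2N(\omega)$ is the trace norm of $J_\omega$, so $N$ is a norm. Thus $\Sigma$ is a closed convex cone, and $\Pi$ is proper on $\Sigma$. \emph{Throughout the paper we assume that $G$ is not an $MW^+$ group}, that is,
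\begin{equation}\label{eq:hyp}
\ker J_\omega\neq\{0\}\qquad\text{for every }\omega\in\gf_2^*.
\end{equation}

We shall use the following three classical results.

\begin{theorem}[{\cite[Theorems VIII.25(a) and VIII.20(b)]{RS}}]\label{thm:src}
Let $A_j$ and $A$ be self-adjoint operators with a common core, on which $A_j\to A$ pointwise. Then $b(A_j)\to b(A)$ strongly for every bounded continuous function $b$ on $\R$.
\end{theorem}

\begin{theorem}[{\cite{Hul}}]\label{thm:hul}
The mapping $\Kc_\Lc$ sends $\Sc(\R)$ continuously into $\Sc(G)$.
\end{theorem}

Here $\Sc(G)$ is the usual Schwartz space of $\gf_1\times\gf_2$. Continuity follows from the inclusion $\Kc_\Lc(\Sc(\R))\subseteq\Sc(G)$ by the closed graph theorem.

\begin{theorem}[{\cite[Chapter VI, Theorems 5 and 5$'$]{Ste}}]\label{thm:stein}
Let $d\ge0$, let $\nu\colon\R^d\to\R$ be Lipschitz, and let $U=\{(\lambda,\theta)\colon\lambda>\nu(\theta)\}$. There is a linear extension operator $\mathfrak E$ which is bounded from $W^{k,\infty}(U)$ to $W^{k,\infty}(\R^{1+d})$ for all $k\in\N$ simultaneously.
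\end{theorem}

\section{Twisted Laplacians and the Multiplier Transform}\label{sec:fibre}

This section reduces the functional calculus to a single central frequency, and then recovers the multiplier from the kernel at that frequency.

For $f\in L^1(G)$ put $f^\omega(x)\coloneqq\int_{\gf_2}f(x,t)e^{-i\omega(t)}\,\dd t$. By dominated convergence and the Euclidean Riemann--Lebesgue lemma, the mapping $\omega\mapsto f^\omega\in L^1(\gf_1)$ is continuous and vanishes at $\infty$. For $\phi\in C_c^\infty(G)$, the group law gives
\[
(-iT_j\phi)^\omega=\omega(T_j)\phi^\omega,\qquad(\Lc\phi)^\omega=\Lc_\omega\phi^\omega,\qquad(\phi*f)^\omega=R_\omega(f^\omega)\phi^\omega .
\]
Here, with $D_X\coloneqq\partial_X+\frac i2\langle J_\omega x,X\rangle$, the twisted Laplacian and the twisted convolution by $u\in L^1(\gf_1)$ are
\begin{gather*}
\Lc_\omega\coloneqq-\sum_jD_{X_j}^2=-\Delta-i\langle J_\omega x,\nabla\rangle+\tfrac14\abs{J_\omega x}^2,\\
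R_\omega(u)\phi(x)\coloneqq\int_{\gf_1}u(y)\,e^{-\frac i2\langle J_\omega x,y\rangle}\phi(x-y)\,\dd y .
\end{gather*}
The operator $R_\omega(u)$ on $L^2(\gf_1)$ is the integral against $u$ of a family of unitary operators which is strongly continuous in $(\omega,y)$. Hence $\norm{R_\omega(u)}\le\norm u_1$, and $(\omega,u)\mapsto R_\omega(u)$ is strongly continuous. For $\phi\in\Sc(\gf_1)$ the function $R_\omega(u)\phi$ is continuous, and
\begin{equation}\label{eq:origin}
R_\omega(u)\phi(0)=\int_{\gf_1}u(y)\phi(-y)\,\dd y .
\end{equation}
In particular, $u\mapsto R_\omega(u)$ is injective.

Like every operator $-(\nabla+ia)^2$ with $a$ a smooth real vector field, $\Lc_\omega$ is essentially self-adjoint on $C_c^\infty(\gf_1)$~\cite{LS}. By Theorem~\ref{thm:src}, $\omega\mapsto b(\Lc_\omega)$ is then strongly continuous for every bounded continuous $b$.

\begin{proposition}\label{prop:fibres}
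Let $m$ be a bounded Borel function on $\R^{1+\ell}$ and let $f\in L^1(G)$. Then $\Kc(m)=f$ if and only if $m(\Lc_\omega,\omega(\Tc))=R_\omega(f^\omega)$ for almost every $\omega$.
\end{proposition}

\begin{proof}
The Fourier transform in $t$ identifies $L^2(G)$ with $L^2(\gf_2^*;L^2(\gf_1))$. The direct integral $\int^\oplus\Lc_\omega\,\dd\omega$ is self-adjoint and its functional calculus is computed fibre by fibre~\cite[Theorem XIII.85]{RS}. It extends $\Lc|_{C_c^\infty(G)}$, so it is the closure of that operator. Therefore $m(\Lc,-i\Tc)=\int^\oplus m(\Lc_\omega,\omega(\Tc))\,\dd\omega$, first for $m(\lambda,\theta)=m_1(\lambda)m_2(\theta)$ and then for all $m$ by the monotone class theorem. On the other hand, convolution on the right by $f$ is $\int^\oplus R_\omega(f^\omega)\,\dd\omega$. Two decomposable operators coincide exactly when almost all their fibres do.
\end{proof}

\begin{definition}
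Let $\Ac_\omega$ be the vector space of those $u\in L^1(\gf_1)$ for which $R_\omega(u)=b(\Lc_\omega)$ for some bounded Borel function $b$ on $\R$.
\end{definition}

The next lemma is a version of the ground state formula in the proof of~\cite[Lemma 10.1]{Cal1}. It matters for us that it holds at every $\omega$, whatever the rank of $J_\omega$. We write $\widehat w(\tau)=\int_{\gf_1}w(x)e^{-i\langle\tau,x\rangle}\,\dd x$.

\begin{lemma}\label{lem:ground}
Let $\omega\in\gf_2^*$ and $u\in\Ac_\omega$. The function
\begin{equation}\label{eq:M}
(\Mc_\omega u)(\lambda)\coloneqq\widehat{u\gamma_\omega}\bigl(\abs{\lambda-N(\omega)}^{1/2}\,v\bigr),\qquad\lambda\in\R,
\end{equation}
does not depend on the choice of the unit vector $v\in\ker J_\omega$. A bounded Borel function $b$ satisfies $b(\Lc_\omega)=R_\omega(u)$ if and only if $b=\Mc_\omega u$ almost everywhere on $[N(\omega),\infty)$.
\end{lemma}

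Thus $\Mc_\omega\colon\Ac_\omega\to C_0(\R)$ is linear, and $\norm{\Mc_\omega u}_\infty\le\norm u_1$.

\begin{proof}
{\bf 1.} Put $V\coloneqq\ker J_\omega$. With respect to the splitting $\gf_1=V^\perp\oplus V$ we have $\Lc_\omega=\Lc'-\Delta_V$, where $\Lc'$ is the twisted Laplacian on $V^\perp$ defined by the restriction of $J_\omega$ (with $\Lc'=0$ if $V^\perp=\{0\}$). The Fourier transform along $V$ turns $b(\Lc_\omega)$ into $\int_V^\oplus b(\Lc'+\abs\tau^2)\,\dd\tau$.

The function $\gamma_\omega$ is constant along $V$ and is a Schwartz function on $V^\perp$. It satisfies
\[
\nabla\gamma_\omega=-\tfrac12\abs{J_\omega}x\,\gamma_\omega,\qquad\Delta\gamma_\omega=\bigl(\tfrac14\abs{J_\omega x}^2-N(\omega)\bigr)\gamma_\omega .
\]
Since $\langle J_\omega x,\abs{J_\omega}x\rangle=0$, we get $\Lc'\gamma_\omega=N(\omega)\gamma_\omega$. Moreover $\Lc'\ge N(\omega)$. To see this, choose an orthonormal basis $(Y_j,Z_j)_j$ of $V^\perp$ with $J_\omega Y_j=\kappa_jZ_j$, $J_\omega Z_j=-\kappa_jY_j$ and $\kappa_j>0$. Then $[D_{Y_j},D_{Z_j}]=i\kappa_j$, so that $\kappa_j\norm\phi_2^2\le\norm{D_{Y_j}\phi}_2^2+\norm{D_{Z_j}\phi}_2^2$ for $\phi\in C_c^\infty(V^\perp)$. It remains to sum over $j$, as $\sum_j\kappa_j=N(\omega)$.

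{\bf 2.} Suppose that $b(\Lc_\omega)=R_\omega(u)$. Take $\psi\in C_c^\infty(V)$ and put $\phi(x)\coloneqq\gamma_\omega(x)\int_V\psi(\tau)e^{i\langle\tau,x\rangle}\,\dd\tau$, so that $\phi\in\Sc(\gf_1)$. By~{\bf 1},
\[
R_\omega(u)\phi(x)=b(\Lc_\omega)\phi(x)=\gamma_\omega(x)\int_Vb\bigl(N(\omega)+\abs\tau^2\bigr)\psi(\tau)e^{i\langle\tau,x\rangle}\,\dd\tau .
\]
The outer terms are continuous in $x$. Setting $x=0$ and using~\eqref{eq:origin}, we obtain
\[
\int_V\widehat{u\gamma_\omega}(\tau)\psi(\tau)\,\dd\tau=\int_Vb\bigl(N(\omega)+\abs\tau^2\bigr)\psi(\tau)\,\dd\tau .
\]
Hence $\widehat{u\gamma_\omega}(\tau)=b(N(\omega)+\abs\tau^2)$ for almost every $\tau\in V$. The left-hand side is continuous, so it is radial on $V$. This shows that~\eqref{eq:M} is independent of $v$ and, in polar coordinates, that $b=\Mc_\omega u$ almost everywhere on $[N(\omega),\infty)$.

{\bf 3.} Since $u\in\Ac_\omega$, at least one $b$ as in~{\bf 2} exists. For the converse it is then enough to show that $c(\Lc_\omega)=0$ if $c$ is a bounded Borel function vanishing almost everywhere on $[N(\omega),\infty)$. By~\eqref{eq:hyp} we have $\dim V\ge1$, so for each $a\ge N(\omega)$ the function $\tau\mapsto c(a+\abs\tau^2)$ vanishes almost everywhere on $V$. Realize $\Lc'$ as multiplication by a function with values in $[N(\omega),\infty)$. Fubini's theorem then gives $\int^\oplus_Vc(\Lc'+\abs\tau^2)\,\dd\tau=0$.
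\end{proof}

\section{Property $(RL)$}\label{sec:RL}

We now let $\omega$ vary. The space $\ker J_\omega$ may jump, but~\eqref{eq:M} requires only one unit vector in it, and any one will do.

\begin{lemma}\label{lem:closed}
Suppose that $\omega_j\to\omega$, that $u_j\in\Ac_{\omega_j}$, and that $u_j\to u$ in $L^1(\gf_1)$. Then $u\in\Ac_\omega$, and $\Mc_{\omega_j}u_j\to\Mc_\omega u$ uniformly on $\R$.
\end{lemma}

\begin{proof}
Choose unit vectors $v_j\in\ker J_{\omega_j}$. It suffices to prove the claim along some subsequence of any given subsequence, so we may assume that $v_j\to v$. Then $v$ is a unit vector in $\ker J_\omega$. Put
\[
b_j\coloneqq\Mc_{\omega_j}u_j,\qquad b(\lambda)\coloneqq\widehat{u\gamma_\omega}\bigl(\abs{\lambda-N(\omega)}^{1/2}v\bigr).
\]
Since $u_j\gamma_{\omega_j}\to u\gamma_\omega$ in $L^1(\gf_1)$, the Fourier transforms converge uniformly to $\widehat{u\gamma_\omega}$, which belongs to $C_0(\gf_1)$. By~\eqref{eq:M}, it follows that $b_j\to b$ uniformly on $\R$. Now
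\[
R_{\omega_j}(u_j)=b_j(\Lc_{\omega_j})=b(\Lc_{\omega_j})+(b_j-b)(\Lc_{\omega_j}),
\]
and taking strong limits yields $R_\omega(u)=b(\Lc_\omega)$. Thus $u\in\Ac_\omega$ and $b=\Mc_\omega u$.
\end{proof}

\begin{theorem}\label{thm:RL}
Let $m$ be a bounded Borel function such that $\Kc(m)\in L^1(G)$. Then $m$ agrees $\mu$-almost everywhere with an element of $C_0(\R^{1+\ell})$.
\end{theorem}

\begin{proof}
{\bf 1.} Put $f\coloneqq\Kc(m)$. By Proposition~\ref{prop:fibres}, $f^\omega\in\Ac_\omega$ for almost every $\omega$, and by Lemma~\ref{lem:closed} this holds for every $\omega$. The same lemma shows that $\omega\mapsto\Mc_\omega f^\omega\in C_0(\R)$ is continuous. This mapping vanishes at $\infty$, because $\norm{\Mc_\omega f^\omega}_\infty\le\norm{f^\omega}_1$. Hence
\begin{equation}\label{eq:mtilde}
\widetilde m(\lambda,\omega)\coloneqq(\Mc_\omega f^\omega)(\lambda)
\end{equation}
defines an element of $C_0(\R\times\gf_2^*)$. By Proposition~\ref{prop:fibres}, Lemma~\ref{lem:ground} and Fubini's theorem, every bounded Borel function $m'$ satisfies
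\begin{equation}\label{eq:criterion}
\Kc(m')=f\quad\Longleftrightarrow\quad m'\circ\Pi=\widetilde m\ \text{ almost everywhere on }\Sigma .
\end{equation}

{\bf 2.} Take $\zeta\in\gf_2^*$ with $\zeta(\Tc)=0$. Applying~\eqref{eq:criterion} to $m$, we see that $\widetilde m(\lambda,\omega+\zeta)=\widetilde m(\lambda,\omega)$ almost everywhere on the set where $\lambda\ge\max(N(\omega),N(\omega+\zeta))$. This set is the closure of its interior, so the equality holds everywhere on it. Consequently $\widetilde m=m_0\circ\Pi$ on $\Sigma$ for some function $m_0$ on $\Pi(\Sigma)$.

As $\Pi$ is proper on $\Sigma$, the set $\Pi(\Sigma)$ is closed. For every closed $C\subseteq\C$, the set $m_0^{-1}(C)=\Pi(\Sigma\cap\widetilde m^{-1}(C))$ is closed too, and it is compact if $0\notin C$. So $m_0\in C_0(\Pi(\Sigma))$. Extend $m_0$ to an element of $C_0(\R^{1+\ell})$ by Tietze's theorem. Then $\Kc(m_0)=f$ by~\eqref{eq:criterion}.
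\end{proof}

\section{Property $(S)$}\label{sec:S}

The regularity of the multiplier in $\lambda$ can be read off from~\eqref{eq:M}. Its regularity in $\omega$ will come from division along lines.

For an open subset $U$ of a Euclidean space, let $\Sc(U)$ be the Fr\'echet space of smooth functions $F$ on $U$ for which all the seminorms $\sup_{z\in U}(1+\abs z)^p\abs{\partial^\alpha F(z)}$ are finite. No vanishing at the boundary is required. We first record a routine consequence of Stein's theorem.

\begin{lemma}\label{lem:ext}
For $U$ as in Theorem~\ref{thm:stein}, there is a continuous linear extension operator $\Sc(U)\to\Sc(\R^{1+d})$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R^{1+d})$ whose translates $\chi_a$, $a\in\Z^{1+d}$, satisfy $\sum_a\chi_a^2=1$. Then $\sum_a\chi_a\,\mathfrak E(\chi_aF)$ extends $F$. The term of index $a$ is supported within a fixed distance of $a$. For all $k$ and $p$, its $W^{k,\infty}$ norm is at most $(1+\abs a)^{-p}$ times a continuous seminorm of $F$ independent of $a$.
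\end{proof}

The next lemma rests on H.\ Whitney's theorem on even functions~\cite{Whi}; we include the short argument in order to keep track of the bounds.

\begin{lemma}\label{lem:S}
There are linear mappings $S_\omega\colon\Ac_\omega\cap\Sc(\gf_1)\to\Sc(\R)$, for $\omega\in\gf_2^*$, such that:
\begin{enumerate}
\item $S_\omega u=\Mc_\omega u$ on $[N(\omega),\infty)$, so that $(S_\omega u)(\Lc_\omega)=R_\omega(u)$;
\item for every continuous seminorm $q$ on $\Sc(\R)$ there are $p\in\N$ and a continuous seminorm $q'$ on $\Sc(\gf_1)$ such that $q(S_\omega u)\le(1+\abs\omega)^pq'(u)$ for all $\omega$ and $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a unit vector $v\in\ker J_\omega$ and put $e(s)\coloneqq\widehat{u\gamma_\omega}(sv)$ for $s\in\R$. This function is even by Lemma~\ref{lem:ground}. Since $\abs{\partial^\alpha\gamma_\omega(x)}\le C_\alpha(1+\abs\omega)^{\abs\alpha}(1+\abs x)^{\abs\alpha}$, it belongs to $\Sc(\R)$ and obeys bounds of the form required in the second assertion, uniformly in $v$. The operator
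\[
(\delta e)(s)\coloneqq\frac{e'(s)}{2s}=\frac12\int_0^1e''(\sigma s)\,\dd\sigma
\]
maps the space of even Schwartz functions continuously into itself: use the first expression for $\abs s\ge1$ and the second for $\abs s\le1$. The $k$-th derivative of $\lambda\mapsto e(\sqrt\lambda)$ is $(\delta^ke)(\sqrt\lambda)$, so $e\mapsto e(\sqrt{\,\cdot\,})$ is continuous with values in $\Sc((0,\infty))$. Extend $e(\sqrt{\,\cdot\,})$ to $c\in\Sc(\R)$ by Lemma~\ref{lem:ext}, and set $S_\omega u\coloneqq c(\,\cdot-N(\omega))$. In each seminorm, the translation costs at most a power of $1+\abs\omega$.
\end{proof}

Below we consider families $(w_{\omega,\eta})$ in a Fr\'echet space, indexed by the pairs $\omega,\eta\in\gf_2^*$ with $\abs\eta\le1$. We call such a family \emph{rapidly decreasing} if the family $((1+\abs\omega)^pw_{\omega,\eta})$ is bounded for every $p\in\N$.

\begin{proposition}\label{prop:taylor}
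Let $f\in\Sc(G)$ be such that $f^\omega\in\Ac_\omega$ for every $\omega$, and define $\widetilde m$ by~\eqref{eq:mtilde}. For each $j\in\N$ there is a rapidly decreasing family $(b_{j,\omega,\eta})$ in $\Sc(\R)$ such that, for all $k,p\in\N$,
\[
\abs[\Big]{\widetilde m(\lambda,\omega+r\eta)-\sum_{j<k}r^jb_{j,\omega,\eta}(\lambda)}\le C_{k,p}\,r^k\,(1+\abs\lambda+\abs\omega)^{-p}
\]
whenever $\abs\eta\le1$, $0\le r\le1$ and $(\lambda,\omega+r\eta)\in\Sigma$.
\end{proposition}

\begin{proof}
{\bf 1.} If $b\in\Sc(\R)$, then $\Kc_\Lc(b)\in\Sc(G)$ by Theorem~\ref{thm:hul}, and
\begin{equation}\label{eq:everywhere}
R_\xi\bigl(\Kc_\Lc(b)^\xi\bigr)=b(\Lc_\xi)\qquad\text{for every }\xi\in\gf_2^*.
\end{equation}
Indeed, this holds almost everywhere by Proposition~\ref{prop:fibres}, and both sides are strongly continuous in $\xi$. So $\Kc_\Lc(b)^\xi\in\Ac_\xi$, and $\Mc_\xi(\Kc_\Lc(b)^\xi)=b$ on $[N(\xi),\infty)$ by Lemma~\ref{lem:ground}.

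Let $\mathcal C$ be the Fr\'echet space $C^\infty([0,1];\Sc(\gf_1))$. For $\phi\in\Sc(G)$, let $\rho_{\omega,\eta}\phi\in\mathcal C$ be the curve $r\mapsto\phi^{\omega+r\eta}$. The Fourier transform in $t$ is continuous from $\Sc(G)$ to $\Sc(\gf_1\times\gf_2^*)$. Therefore the mappings $\rho_{\omega,\eta}\colon\Sc(G)\to\mathcal C$ are equicontinuous, and the family $(\rho_{\omega,\eta}f)$ is rapidly decreasing.

{\bf 2.} We construct by induction rapidly decreasing families $u_j=u_{j,\omega,\eta}$ in $\mathcal C$ and $b_j=b_{j,\omega,\eta}$ in $\Sc(\R)$ such that, for every $r\in[0,1]$,
\begin{equation}\label{eq:step}
u_j(r)\in\Ac_{\omega+r\eta},\qquad u_j(r)=\Kc_\Lc(b_j)^{\omega+r\eta}+r\,u_{j+1}(r).
\end{equation}
Start with $u_0\coloneqq\rho_{\omega,\eta}f$. Given $u_j$, put
\[
b_j\coloneqq S_\omega(u_j(0)),\qquad w_j\coloneqq u_j-\rho_{\omega,\eta}\Kc_\Lc(b_j),\qquad u_{j+1}(r)\coloneqq\int_0^1w_j'(\sigma r)\,\dd\sigma .
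\]
The family $b_j$ is rapidly decreasing by Lemma~\ref{lem:S}. So is $w_j$, by Theorem~\ref{thm:hul} and the equicontinuity of the $\rho_{\omega,\eta}$. So is $u_{j+1}$, which is the image of $w_j$ under a fixed continuous endomorphism of $\mathcal C$.

By Lemma~\ref{lem:S} and~\eqref{eq:everywhere}, $R_\omega(w_j(0))=b_j(\Lc_\omega)-b_j(\Lc_\omega)=0$, whence $w_j(0)=0$. Thus $w_j(r)=r\,u_{j+1}(r)$, which is the identity in~\eqref{eq:step}. For $r>0$, it shows that $u_{j+1}(r)$ lies in the vector space $\Ac_{\omega+r\eta}$. Lemma~\ref{lem:closed} extends this to $r=0$, and the induction is complete.

{\bf 3.} Iterating~\eqref{eq:step}, we find
\[
f^{\omega+r\eta}=\sum_{j<k}r^j\,\Kc_\Lc(b_j)^{\omega+r\eta}+r^ku_k(r).
\]
Apply $\Mc_{\omega+r\eta}$ and evaluate at $\lambda\ge N(\omega+r\eta)$. By~{\bf 1}, the result is
\[
\widetilde m(\lambda,\omega+r\eta)=\sum_{j<k}r^jb_j(\lambda)+r^k\bigl(S_{\omega+r\eta}(u_k(r))\bigr)(\lambda).
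\]
By Lemma~\ref{lem:S}, the family $S_{\omega+r\eta}(u_k(r))$ is rapidly decreasing in $\Sc(\R)$, uniformly in $r\in[0,1]$. This gives the estimate.
\end{proof}

\begin{theorem}\label{thm:S}
Let $m$ be a bounded Borel function such that $\Kc(m)\in\Sc(G)$. Then $m$ agrees $\mu$-almost everywhere with an element of $\Sc(\R^{1+\ell})$.
\end{theorem}

\begin{proof}
Let $f$, $\widetilde m$ and $m_0$ be as in the proof of Theorem~\ref{thm:RL}, and let $\Sigma^\circ$ be the interior of $\Sigma$.

{\bf 1.} We show that $\widetilde m\in\Sc(\Sigma^\circ)$. Fix $k,p\in\N$ and a vector $h=(a,\eta)\in\R\times\gf_2^*$ with $\abs a,\abs\eta\le1$. Let $z=(\lambda,\omega)\in\Sigma$. Apply Proposition~\ref{prop:taylor} with $\lambda+ra$ in place of $\lambda$, and expand each $b_{j,\omega,\eta}(\lambda+ra)$ by Taylor's formula with a remainder of order $k-j$. We obtain a polynomial $P_z$ of degree less than $k$ such that
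\[
\abs{\widetilde m(z+rh)-P_z(r)}\le C\,r^k(1+\abs z)^{-p}\qquad\text{if }0\le r\le1\text{ and }z+rh\in\Sigma,
\]
with $C$ independent of $z$ and $r$. Differences of order $k$ annihilate $P_z$. Hence
\[
\abs[\bigg]{r^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kj\,\widetilde m(z+jrh)}\le C'(1+\abs z)^{-p}
\]
whenever $0<r\le1/(k+1)$ and the segment from $z$ to $z+krh$ lies in $\Sigma$. On any relatively compact open subset of $\Sigma^\circ$ these conditions hold for all small $r$, and the difference quotients converge there to $\partial_h^k\widetilde m$ in the sense of distributions as $r\to0^+$. So, on $\Sigma^\circ$, the distribution $\partial_h^k\widetilde m$ is a function bounded by $C'(1+\abs z)^{-p}$.

By polarization, every partial derivative of order $k$ is a linear combination of finitely many operators $\partial_h^k$. All the distributional derivatives of $\widetilde m$ on $\Sigma^\circ$ are therefore $O((1+\abs z)^{-p})$ for every $p$. By the local Sobolev embedding, the continuous function $\widetilde m$ is smooth on $\Sigma^\circ$, and so it belongs to $\Sc(\Sigma^\circ)$.

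{\bf 2.} Let $E\coloneqq\{\omega(\Tc)\colon\omega\in\gf_2^*\}\subseteq\R^\ell$, with the quotient norm $\nu(\theta)\coloneqq\min\{N(\omega)\colon\omega(\Tc)=\theta\}$. Then
\[
U\coloneqq\Pi(\Sigma^\circ)=\{(\lambda,\theta)\in\R\times E\colon\lambda>\nu(\theta)\},
\]
and $\Pi(\Sigma)$ is the closure of $U$. Let $\iota\colon\R\times E\to\R\times\gf_2^*$ be a linear right inverse of $\Pi$. For $z\in\Sigma^\circ$ and small $y\in\R\times E$ we have $m_0(\Pi z+y)=\widetilde m(z+\iota y)$. Thus the derivatives of $m_0|_U$ at $\Pi z$ are fixed linear combinations of the derivatives of $\widetilde m$ at $z$. As $\abs{\Pi z}\le\norm\Pi\,\abs z$, it follows from~{\bf 1} that $m_0|_U\in\Sc(U)$.

Lemma~\ref{lem:ext} extends $m_0|_U$ to a Schwartz function on $\R\times E$. Multiplying by a Gaussian in the variables of $E^\perp$, we extend it further to $m_1\in\Sc(\R^{1+\ell})$. By continuity $m_1=m_0$ on $\Pi(\Sigma)$, so $\Kc(m_1)=f$ by~\eqref{eq:criterion}.
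\end{proof}

\begin{remark}
Theorems 10.2, 10.4 and 10.5 of~\cite{Cal1} are particular cases of Theorem~\ref{thm:RL}, and Theorem 11.2 of~\cite{Cal1} is a particular case of Theorem~\ref{thm:S}. On a direct product, endowed with the sum of the sub-Laplacians of the factors, $J_\omega$ is block diagonal. So~\eqref{eq:hyp} holds as soon as it holds for one factor, and Theorem 11.3 of~\cite{Cal1} follows as well.
\end{remark}

\end{document}
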